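\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$K_2$-Lagrangians through algebraic points]{$K_2$-Lagrangians and constant cycle curves\\ through algebraic points}
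\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega=\sum\{x_i,y_i\}$ be the standard sum of Steinberg symbols on the torus $\Gm^{2n}$.
We show that every point at which $\omega$ vanishes, in particular every algebraic point, lies on a
$K_2$-Lagrangian, that is, on an $n$-dimensional subvariety on which $\omega$ is torsion.
These subvarieties approximate every formal Lagrangian germ over $\Qb$ to any order.
We then answer the logarithmic versions of the questions of Bogomolov and Huybrechts on algebraic points
of K3 surfaces. On a log Calabi--Yau surface over $\Qb$ with maximal boundary and no non-constant units,
every algebraic point lies on a constant cycle curve, but a Zariski dense set of algebraic points lies on no
$\Aff^1$-curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_n=\Gm^{2n}$ be the split torus with coordinates $x_1,y_1,\ldots,x_n,y_n$. The sum of Steinberg symbols
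$$
\omega=\{x_1,y_1\}+\ldots+\{x_n,y_n\}
$$
assigns to a point of $T_n$ with values in a field $F$ an element of the Milnor group $K_2(F)$.
Let $k$ be an algebraically closed field. An irreducible closed subvariety $Z$ of $(T_n)_k$ is called a
\emph{$K_2$-Lagrangian}, if $\dim Z=n$ and $\omega$ is torsion in $K_2(k(Z))$.
For $n=1$ such curves arise from $A$-polynomials of knots~\cite{CCGLS}. They are the quantizable curves of
S.~Gukov and P.~Su{\l}kowski~\cite{GS}, and their Mahler measures are expressed through the
dilogarithm~\cite{GM}. For larger $n$ they arise from triangulated $3$-manifolds~\cite{NZ,DGG}.
There are only countably many $K_2$-Lagrangians. Nevertheless, since $K_2(\Qb)=0$, one may ask whether they
cover all algebraic points of $T_n$.

This is the logarithmic form of a well-known problem on K3 surfaces. F.~Bogomolov raised the possibility that
every algebraic point of a K3 surface over $\Qb$ lies on a rational curve. See~\cite{BoT}, where the analogue
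over $\Fb_p$ is proved for Kummer surfaces of Jacobians. D.~Huybrechts~\cite{H} proposed the weaker statement that every
algebraic point lies on a constant cycle curve, that is, on a curve whose complex points are all rationally
equivalent on the surface. Either statement implies the Bloch--Beilinson conjecture for zero-cycles on the
surface, and to our knowledge neither is decided for any K3 surface over $\Qb$.

Both questions make sense for open Calabi--Yau surfaces. Rational curves are then replaced by images of the
affine line, as in~\cite{CZ}, and the Chow group is replaced by Suslin's homology group $h_0$.
We settle both of them for open surfaces with maximal boundary. We have not seen the logarithmic
questions stated in print, and we do not solve the original ones for projective K3 surfaces.

We begin with the level sets of $\omega$. The \emph{length} of $\alpha\in K_2(k)$ is the least $l\ge 0$ such
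that $\alpha$ is a sum of $l$ symbols. An irreducible closed subvariety $Z$ of $(T_n)_k$ is called an
\emph{$\alpha$-subvariety}, if $\omega-\alpha$ is torsion in $K_2(k(Z))$. For example, a closed point $P$ is an
$\omega(P)$-subvariety.

\begin{thm}\label{th:equi}
Let $k$ be an algebraically closed field, and let $\alpha\in K_2(k)$ have length $l$. Then every
$\alpha$-subvariety of $(T_n)_k$ has dimension at most $n-l$, and is contained in an $\alpha$-subvariety of
dimension exactly $n-l$. In particular, every point of $T_n(\Qb)$ lies on a $K_2$-Lagrangian.
\end{thm}

Thus a sum of $n$ symbols can be shortened if and only if its entries can be moved along a curve without
changing its value. For K3 surfaces, C.~Voisin~\cite{V} characterized O'Grady's filtration, which is the
counterpart of the length, by the largest dimension of a component of a rational equivalence class.
The point of Theorem~\ref{th:equi} is that all components have this dimension.
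The proof uses the dimension count for gluing equations due to W.~Neumann and D.~Zagier~\cite{NZ}; see
also~\cite{Z,DGG}. That count takes place in a bigger torus. To keep the dimension after projecting to
$T_n$, we use a minimality argument in the manner of S.~Mori's bend-and-break~\cite{Mo}.

Over $\Qb$ one can prescribe much more than a point. A \emph{formal Lagrangian germ} at $P\in T_n(\Qb)$ is a
smooth $n$-dimensional closed formal subscheme of the completion of $(T_n)_{\Qb}$ at $P$, on which the form
$\sum d\log x_i\wedge d\log y_i$ vanishes.

\begin{thm}\label{th:jets}
Let $\Lambda$ be a formal Lagrangian germ at a point $P\in T_n(\Qb)$, and let $m\ge 1$. Then there is a
$K_2$-Lagrangian over $\Qb$ having a smooth formal branch at $P$ which agrees with $\Lambda$ up to order $m$.
\end{thm}

For $n=1$ every smooth germ of a curve is Lagrangian. So $K_2$-Lagrangian curves realize every finite jet
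over $\Qb$. The additional ingredient of the proof is the encoding of ring operations by incidence
relations, which goes back to von Staudt and is familiar from N.~Mn\"ev's universality theorem~\cite{Mn}.
The two theorems together characterize algebraic points.

\begin{cor}\label{cor:alg}
Let $a,b\in\CC^\times$. The point $(a,b)$ lies on a $K_2$-Lagrangian curve if and only if $\{a,b\}=0$ in
$K_2(\CC)$. It lies on two distinct such curves if and only if $a$ and $b$ are algebraic.
\end{cor}

We turn to surfaces. A \emph{Looijenga pair} $(X,D)$ consists of a smooth projective rational surface $X$ and a
singular nodal anticanonical curve $D$. The complement $U=X\setminus D$ is called a log Calabi--Yau surface
with maximal boundary. The Markoff surfaces $x^2+y^2+z^2-xyz=c$, $c\neq 0,4$, are examples.
An \emph{$\Aff^1$-curve} in $U$ is the image of a non-constant morphism $\Aff^1\to U$. A closed irreducible
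curve in $U$ is a \emph{constant cycle curve}, if all its complex points have the same class in $h_0(U_\CC)$.
The following is our main result.

\begin{thm}\label{th:logCY}
Let $(X,D)$ be a Looijenga pair over $\Qb$, and let $U=X\setminus D$.

(i) If $U$ has no non-constant units, then every point of $U(\Qb)$ lies on a constant cycle curve defined over $\Qb$.

(ii) The points of $U(\Qb)$ that lie on no $\Aff^1$-curve are Zariski dense in $U$.
\end{thm}

The assumption in (i) corresponds to the vanishing of the irregularity of a K3 surface. It cannot be dropped:
every unit is constant on a constant cycle curve, so $\Gm^2$ contains no such curves.
For the Markoff surfaces, $\Aff^1$-curves were described by J.~P.~Whang~\cite{W}. Our proof of (ii) does not
classify the curves. It uses the moments of edges of a tropical curve, a tool that we take from
G.~Mikhalkin~\cite{Mi}.

The construction behind Theorem~\ref{th:equi} works over $\ZZ$, and this gives a lifting theorem.

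\begin{thm}\label{th:lift}
Every $K_2$-Lagrangian over $\Fb_p$ is a component of $\cZ_{\Fb_p}$, where $\cZ$ is a closed subscheme of
$(T_n)_\ZZ$, flat over $\ZZ$, such that $\cZ_{\Qb}$ is a union of $K_2$-Lagrangians.
In particular, every non-zero $f\in\FF_p[x^{\pm1},y^{\pm1}]$ divides the reduction of a primitive
$g\in\ZZ[x^{\pm1},y^{\pm1}]$ whose zero set over $\Qb$ is a union of $K_2$-Lagrangian curves.
\end{thm}

\section{Symbols on a torus}

\subsection{The group $K_2$ with rational coefficients}\label{ssec:K2}

Let $R$ be a local ring. We write $R^\times_\QQ=R^\times\otimes\QQ$, and denote by $R^\flat$ the set of
$z\in R$ such that $z$ and $1-z$ are units. Set
$$
\KK(R)=\textstyle\bigwedge^2R^\times_\QQ\big/\bigl\langle z\wedge(1-z),\ z\in R^\flat\bigr\rangle_\QQ .
$$
If $R$ is a field, or has an infinite residue field, then $\KK(R)=K_2(R)\otimes\QQ$; see~\cite{vdK}.
The class of $a\wedge b$ is denoted by $\{a,b\}$. From now on, for $P\in T_n(R)$ we regard $\omega(P)$ as an
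element of $\KK(R)$. We need the following known facts.

\smallskip
(K1) If $k$ is algebraically closed, then $K_2(k)$ is uniquely divisible, so that $K_2(k)=\KK(k)$~\cite{BT}.

(K2) For any field extension $F\subseteq F'$ the map $\KK(F)\to\KK(F')$ is injective. For finite extensions
this follows from the existence of the transfer, and for $F'=F(t)$ from specialization~\cite{BT}.

(K3) If $F$ is algebraic over $\QQ$ or over $\FF_p(t)$, then $\KK(F)=0$~\cite{Ga,BT}.

(K4) Let $A$ be a finite-dimensional local $\Qb$-algebra with maximal ideal $\mathfrak m$. Then there is an
isomorphism $\KK(A)\cong\Omega^1_{A/\Qb}/dA$ which sends $\{a\exp f,\,b\exp g\}$ to $f\,dg$ for all
$a,b\in\Qb^\times$ and $f,g\in\mathfrak m$. This is S.~Bloch's computation of the relative group
$K_2(A,\mathfrak m)$~\cite{Bl}, combined with $K_2(\Qb)=0$.

\subsection{Points and subgroups}\label{ssec:tori}

Let $S$ be a split torus over $\ZZ$. Set $M=\Hom(S,\Gm)\otimes\QQ$ and $V=\Hom(M,\QQ)$.
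An element $\beta\in\bigwedge^2M$ is the same as an alternating form on $V$.
A point $P\in S(R)$ defines a linear map $\ev_P:M\to R^\times_\QQ$. We denote by
$\beta[P]\in\bigwedge^2R^\times_\QQ$ the image of $\beta$, and by $V_P\subseteq V$ the annihilator of
$\ker(\ev_P)$. The exterior square of an injective linear map is injective. Therefore
\begin{equation}\label{eq:iso}
\beta[P]=0\quad\Longleftrightarrow\quad V_P\mbox{ is isotropic for }\beta .
\end{equation}

Let $N$ be a subspace of $V$ containing $V_P$. A character that annihilates $N$ takes a torsion value at $P$.
Passing to powers, we find characters $\chi_1,\ldots,\chi_c$ which form a basis of the annihilator of $N$ and
satisfy $\chi_i(P)=1$. We denote by $H(N,P)$ the closed subgroup scheme of $S$ given by
$$
\chi_1=\ldots=\chi_c=1.
$$
The choice of the basis will not matter. The group $H(N,P)$ contains $P$, and one has $V_Q\subseteq N$ for each
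of its points $Q$ with values in a local ring. Over a field $k$ of characteristic $0$ it is smooth. If the
tangent spaces of $S_k$ are identified with $V_k=\Hom(M,k)$ by translation, then its tangent spaces are equal
to $N_k$.

\subsection{Log Calabi--Yau surfaces and Suslin homology}\label{ssec:toric}

Let $(X,D)$ be a Looijenga pair over $\Qb$, and let $U=X\setminus D$. Blowing up a node of $D$ does not change
$U$. By~\cite[Proposition 1.3]{GHK}, after several such blow-ups the pair has a toric model. This means that
$X$ is obtained from a smooth projective toric surface $\overline X\supseteq\Gm^2$ by successively blowing up
smooth points of the strict transform of the toric boundary, and that $D$ is the final strict transform.

Let $p_1,\ldots,p_s\in\overline X$ be the images of the centres. Then $\Gm^2$ is open in $U$. Its complement
lies over $\{p_1,\ldots,p_s\}$ and is a union of curves isomorphic to $\Aff^1$ or $\PP^1$.
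Let $e_j\in\ZZ^2$ be the primitive cocharacter corresponding to the boundary component through $p_j$.
Let $\psi_j$ be a primitive character orthogonal to $e_j$. It is a unit near $p_j$, and we set
$$
c_j=\psi_j(p_j)\in\Qb^\times .
$$
If the $e_j$ do not span $\QQ^2$, then a non-trivial character orthogonal to all of them is a non-constant unit on $U$.

For a smooth complex variety $W$, the group $h_0(W)$ is the group of zero-cycles modulo the differences
$\Gamma_0-\Gamma_1$, where $\Gamma$ is a finite correspondence from $\Aff^1$ to $W$. It is covariant for all
morphisms and has a degree map. We use two of its properties.

\smallskip
(H1) The rule $\{a,b\}\mapsto[a,b]-[a,1]-[1,b]+[1,1]$ defines a homomorphism
$K_2(\CC)\to h_0(\Gm^2)$~\cite[Theorem 5.1]{MVW}.

(H2) If $C$ is a smooth curve, then $h_0(C)$ is the group of divisors on $C$ modulo divisors of functions equal
to $1$ at all points at infinity~\cite[Lecture 7]{MVW}. By weak approximation, it is generated by the points
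of any dense open subset of $C$.

\section{Supplementary lemmas}

\subsection{Valuations}

Let $v$ be a valuation of a field $F$, with value group $\Gamma$ and residue field $\kappa$. The reduction
$z\mapsto\bar z$ is defined on the units of the valuation ring. Extend it in any way to a linear map
$s:F^\times_\QQ\to\kappa^\times_\QQ$, and set
$$
\sigma=(v,s):F^\times_\QQ\to\Gamma_\QQ\oplus\kappa^\times_\QQ .
$$

\begin{lem}\label{lem:val}
Let $z\in F^\flat$. If $v(z)=v(1-z)=0$, then $\sigma(z)\wedge\sigma(1-z)=\bar z\wedge(1-\bar z)$.
Otherwise $\sigma(z)\wedge\sigma(1-z)=0$.
\end{lem}
\begin{proof}
The first claim is clear. If $v(z)>0$, then $\sigma(1-z)=0$. If $v(1-z)>0$, then $\sigma(z)=0$.
If $v(z)<0$, then $(1-z)/z$ reduces to $-1$, and hence $\sigma(1-z)=\sigma(z)$.
\end{proof}

\begin{lem}\label{lem:spec}
Let $Z$ be an integral scheme with a morphism to $T_n$. If $\omega$ vanishes at the generic point of $Z$, then
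it vanishes at every field-valued point of $Z$.
\end{lem}
\begin{proof}
Let $z\in Z$. Choose a valuation ring of the function field that dominates $\mathcal O_{Z,z}$.
The coordinates $x_i,y_i$ are units in it. By Lemma~\ref{lem:val}, the element $\omega(z)$ vanishes over the
residue field of the valuation. By (K2), it vanishes over the residue field of $z$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $k$ be algebraically closed, and let $Z\subseteq(T_n)_k$ be an $\alpha$-subvariety of dimension $d$.
Then $d\le n$, and $\alpha$ has length at most $n-d$.
\end{lem}
\begin{proof}
Choose $d$ of the coordinates that form a transcendence basis of $F=k(Z)$ over $k$. The field they generate
has a monomial valuation, trivial on $k$, with value group $\ZZ^d$ and residue field $k$. Extend it to a
valuation $v$ of $F$. Then $\Gamma_\QQ=\QQ^d$ and $\kappa=k$.

Let $M$ and $V$ be as in \S\ref{ssec:tori} for the torus $T_n$, and let $\beta=\sum x_i\wedge y_i$.
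Composing the evaluation at the generic point with $v$ and with $s$, we obtain linear maps
$a:M\to\Gamma_\QQ$ and $b:M\to k^\times_\QQ$, the first of which is surjective. Consider the image of $\beta$ in
$$
\textstyle\bigwedge^2(\Gamma_\QQ\oplus k^\times_\QQ)=
\bigwedge^2\Gamma_\QQ\ \oplus\ (\Gamma_\QQ\otimes k^\times_\QQ)\ \oplus\ \bigwedge^2k^\times_\QQ .
$$
Since $\omega=\alpha$ in $\KK(F)$, Lemma~\ref{lem:val} shows that its first two components vanish, and that the
third one represents $\alpha$.

The vanishing of the first component means that the annihilator of $\ker a$ is an isotropic subspace of $V$.
It has dimension $d$, so $d\le n$. Complete a basis of this subspace to a symplectic basis of $V$, and pass to
the dual basis. We get $\beta=\sum_{i=1}^n\xi_i\wedge\eta_i$, where $a(\xi_1),\ldots,a(\xi_d)$ form a basis of
$\Gamma_\QQ$ and $a$ kills the other basis vectors. The second component is
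$\sum_{i\le d}a(\xi_i)\otimes b(\eta_i)$, whence $b(\eta_i)=0$ for $i\le d$. Thus $\alpha$ is represented by
$\sum_{i>d}b(\xi_i)\wedge b(\eta_i)$. Since $k^\times\to k^\times_\QQ$ is surjective, this is a sum of $n-d$ symbols.
\end{proof}

\subsection{Rational Lagrangian subspaces}

\begin{lem}\label{lem:transv}
Let $V$ be a finite-dimensional symplectic space over $\QQ$, and let $k=\Qb$. Let $N_0\subseteq V$ and
$F\subseteq V_k$ be isotropic subspaces such that $(N_0)_k\cap F=0$. Then there is a Lagrangian subspace
$N\subseteq V$ containing $N_0$, such that $N_k\cap F=0$.
\end{lem}
\begin{proof}
The space $V'=N_0^\perp/N_0$ is symplectic, and the image $F'$ of $F\cap(N_0^\perp)_k$ in $V'_k$ is isotropic.
The Lagrangian subspaces of $V'_k$ that meet $F'$ trivially form a non-empty open subset of the Lagrangian
Grassmannian. This variety contains an affine space over $\QQ$ as a dense open subset. Hence one of these
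subspaces is defined over $\QQ$. Let $N$ be its preimage in $N_0^\perp$. Then
$N_k\cap F\subseteq(N_0)_k\cap F=0$.
\end{proof}

\subsection{Rational curves in the two-dimensional torus}

Let $\phi:\PP^1\dashrightarrow\Gm^2$ be a non-constant rational map over $\Qb$. For $\gamma\in\PP^1(\Qb)$ we denote
by $e(\gamma)\in\ZZ^2$ the vector of orders of the two coordinates of $\phi$ at $\gamma$. The composition of
$\phi$ with the character $\det(e(\gamma),-)$ is a unit at $\gamma$. We denote its value there by $\tau(\gamma)$.
Up to sign and inversion, this is the tame symbol of $\{x,y\}$ at $\gamma$.

\begin{lem}\label{lem:trop}
Let $v:\Qb^\times\to\QQ$ be a valuation such that $v(\tau(\gamma))=0$ for all $\gamma\in\Aff^1(\Qb)$.
Assume that $\phi$ is defined at $0$, and that the vector $v(\phi(0))\in\QQ^2$ is non-zero. Then $v(\phi(0))$ is a
positive multiple of $e(\gamma)$ for some $\gamma\in\PP^1(\Qb)$.
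\end{lem}
\begin{proof}
Let $\Sigma\subseteq\Qb$ consist of $0$ and of all $\gamma\in\Qb$ with $e(\gamma)\neq 0$. Write
$$
\phi(t)=\phi_0\prod_{\gamma\in\Sigma}(t-\gamma)^{e(\gamma)},\qquad \phi_0\in\Gm^2(\Qb),
$$
and set $w=v(\phi_0)$. The assumption on $\tau$ says that
\begin{equation}\label{eq:moment}
\det\Bigl(e(a),\ w+\sum_{\gamma\in\Sigma\setminus\{a\}}v(a-\gamma)\,e(\gamma)\Bigr)=0\qquad\mbox{for all }a\in\Sigma .
\end{equation}

Let $\cT$ be the quotient of $\Sigma\times\RR$ in which $(a,\rho)$ is identified with $(a',\rho)$ whenever
$v(a-a')\ge\rho$; here $v(0)=\infty$. This is a finite metric tree with one infinite leg for each point of
$\Sigma\cup\{\infty\}$. The formula
$$
\Phi(a,\rho)=w+\sum_{\gamma\in\Sigma}\min\bigl(\rho,v(a-\gamma)\bigr)\,e(\gamma)
$$
defines a continuous map $\Phi:\cT\to\RR^2$, affine on each edge. At an interior point $(a,\rho)$ of an edge its
slope is $E=\sum_{\gamma\in B}e(\gamma)$, where $B=\{\gamma\in\Sigma:\ v(a-\gamma)>\rho\}$. Consequently, the outgoing
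slopes at each point of $\cT$ add up to zero, and the outgoing slope on the leg of
$\gamma\in\Sigma\cup\{\infty\}$ is $e(\gamma)$. On the leg of $0$ the map $\Phi$ is constant and equal to $v(\phi(0))$.

Add up the equalities~\eqref{eq:moment} for all elements of $B$. The terms that involve two elements of $B$
cancel in pairs. For $a'\in B$ and $\gamma\notin B$ we have $v(a'-\gamma)=v(a-\gamma)$. Hence
$$
0=\det\Bigl(E,\ w+\sum_{\gamma\notin B}v(a-\gamma)\,e(\gamma)\Bigr)=\det\bigl(E,\Phi(a,\rho)\bigr).
$$
So every edge is mapped into a line through the origin. It follows that the direction of $\Phi$ is locally
constant on the open set where $\Phi\neq0$.

Let $\cT'$ be the connected component of this set that contains the leg of $0$. On $\cT'$ we have
$\Phi=h\cdot v(\phi(0))$ with $h>0$. Extend $h$ by zero to a continuous piecewise affine function on $\cT$.
If $h$ is unbounded, then it tends to infinity along the leg of some $\gamma$, and this $\gamma$ is as required.
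If $h$ is bounded, then it attains a positive maximum. Since the outgoing slopes add up to zero, the set where
the maximum is attained is open as well as closed. Then $\Phi$ is constant and all $e(\gamma)$ vanish, which is
impossible for a non-constant $\phi$.
\end{proof}

\section{Gluing schemes}

\subsection{Two existence theorems}

The results stated in the introduction, apart from Theorem~\ref{th:logCY} (ii), rest on the following two theorems.

\begin{thm}\label{th:overZ}
Let $\Omega$ be an algebraically closed field, and let $P\in T_n(\Omega)$ satisfy $\omega(P)=0$. Then there is an
integral closed subscheme $\cZ\subseteq(T_n)_\ZZ$ such that

(a) $P\in\cZ(\Omega)$;

(b) $\omega$ vanishes at every field-valued point of $\cZ$;

(c) $\cZ$ is flat over $\ZZ$, and all components of its geometric fibres have dimension $n$.
\end{thm}

\begin{thm}\label{th:artin}
Let $A$ be a finite-dimensional local $\Qb$-algebra, and let $P:\Spec A\to(T_n)_{\Qb}$ be a closed embedding
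such that $\omega(P)=0$ in $\KK(A)$. Then $P$ factors through a smooth formal branch of a $K_2$-Lagrangian.
\end{thm}

Both proofs follow the same plan. We write $\omega(P)$ as a combination of $r$ Steinberg relations, and regard
their arguments as $2r$ further coordinates. The resulting point lies in a Lagrangian subgroup of a torus of
dimension $2n+2r$. Imposing $r$ equations of the form $u+w=1$ on this subgroup leaves dimension at least $n$.
The difficulty is that the projection to $T_n$ may contract the set so obtained. For Theorem~\ref{th:overZ} we
prevent this by taking as few relations as possible. For Theorem~\ref{th:artin} we instead add redundant
relations, which rule out infinitesimal motions along the fibre.

\subsection{The setting}\label{ssec:setting}

Let $R$ be a local ring, and let $P=(a_1,b_1,\ldots,a_n,b_n)\in T_n(R)$.

\begin{defn}
A \emph{presentation} of $P$ of size $r\ge0$ consists of elements $z_1,\ldots,z_r\in R^\flat$ and non-zero rational
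numbers $q_1,\ldots,q_r$, such that
\begin{equation}\label{eq:pres}
\sum_{i=1}^na_i\wedge b_i+\sum_{j=1}^rq_j\,z_j\wedge(1-z_j)=0\qquad\mbox{in }\textstyle\bigwedge^2R^\times_\QQ .
\end{equation}
\end{defn}

A presentation exists if and only if $\omega(P)=0$. The $z_j$ need not be distinct. In particular, any
$z\in R^\flat$ can be \emph{adjoined} to a presentation, by adding it twice, with the coefficients $1$ and $-1$.

Fix a presentation. Let $S=T_n\times\Gm^{2r}$, the additional coordinates being $u_j,w_j$, and let $M$ and $V$ be as in
\S\ref{ssec:tori}. The element
$$
\beta=\sum_{i=1}^nx_i\wedge y_i+\sum_{j=1}^rq_j\,u_j\wedge w_j
$$
is a symplectic form on $V$. Let $W\subseteq S$ be the closed subscheme given by $u_j+w_j=1$, $1\le j\le r$, and set
$$
\widetilde P=(P,\,z_1,1-z_1,\ldots,z_r,1-z_r)\in W(R).
$$
By~\eqref{eq:pres} and~\eqref{eq:iso}, the subspace $V_{\widetilde P}$ is isotropic. For a Lagrangian subspace
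$N\subseteq V$ containing it, we define the \emph{gluing scheme}
$$
Y=H(N,\widetilde P)\cap W\subseteq S .
$$
It is cut out over $\ZZ$ by $(n+r)+r$ equations, and it contains $\widetilde P$. Let $\pi:Y\to T_n$ be the projection.

\begin{lem}\label{lem:glue}
Let $Q$ be a point of $Y$ with values in a field. Then the elements $u_j(Q)$ and the numbers $q_j$ form a
presentation of $\pi(Q)$. In particular, $\omega(\pi(Q))=0$.
\end{lem}
\begin{proof}
We have $V_Q\subseteq N$, so $\beta[Q]=0$ by~\eqref{eq:iso}. Moreover, $w_j(Q)=1-u_j(Q)$.
\end{proof}

\subsection{Minimal presentations}

\begin{lem}\label{lem:min}
Assume that $R=\Omega$ is an algebraically closed field, and that the presentation has the least possible size.
Then the fibre of $\pi:Y_\Omega\to(T_n)_\Omega$ over $P$ is finite.
\end{lem}
\begin{proof}
Otherwise the fibre contains an irreducible curve $C$. One of the functions $u_j$, say $u_r$, is non-constant on $C$.
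By Lemma~\ref{lem:glue}, we have
$$
\sum_{i=1}^na_i\wedge b_i+\sum_{j=1}^rq_j\,u_j\wedge(1-u_j)=0\qquad\mbox{in }\textstyle\bigwedge^2\Omega(C)^\times_\QQ .
$$
Let $v$ be the valuation of $\Omega(C)$ at a zero of $u_r$ on the smooth projective model of $C$. Its residue field
is $\Omega$. Apply $\bigwedge^2\sigma$ to the above equality. The first sum does not change. By Lemma~\ref{lem:val},
the $j$-th term of the second sum either vanishes or becomes $q_j\,\bar u_j\wedge(1-\bar u_j)$ with
$\bar u_j\in\Omega^\flat$, and the $r$-th term does vanish. This is a presentation of $P$ of size less than $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:overZ}]
Take a presentation of $P$ of the least size $r$, and a gluing scheme $Y$ for it. Let $\mathcal Y$ be an
irreducible component of $Y$ containing $\widetilde P$, with its reduced structure. The scheme $S$ has
dimension $2n+2r+1$, and $Y$ is cut out by $n+2r$ equations. Hence $\dim\mathcal Y\ge n+1$.

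Let $\cZ$ be the closure of $\pi(\mathcal Y)$, with its reduced structure. Then (a) holds. By
Lemma~\ref{lem:glue} and (K2), $\omega$ vanishes at the generic point of $\cZ$, and (b) follows from
Lemma~\ref{lem:spec}.

By Lemma~\ref{lem:min}, the morphism $\mathcal Y\to\cZ$ is quasi-finite at the image of $\widetilde P$. This is an
open condition, so the morphism is generically finite, and $\dim\cZ\ge n+1$. On the other hand, (b) and
Lemma~\ref{lem:upper} show that all geometric fibres of $\cZ\to\Spec\ZZ$ have dimension at most $n$. Therefore
$\cZ$ dominates $\Spec\ZZ$, is flat over it, and has dimension $n+1$. Its generic fibre is integral of dimension $n$.
Each non-empty closed fibre is a Cartier divisor in $\cZ$, and so has pure dimension $n$. This gives (c).
\end{proof}

\subsection{Rigid presentations}

In this subsection $k=\Qb$, and $A$, $P$ are as in Theorem~\ref{th:artin}. We denote by $a\mapsto\bar a$ the
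residue map $A\to k$. The coordinates $a_i,b_i$ of $P$ generate $A$ as a $k$-algebra.

\begin{defn}
A presentation of $P$ is \emph{rigid}, if every homomorphism $\delta$ from $A^\times$ to the additive group of $k$
that satisfies
\begin{equation}\label{eq:delta}
\delta(a_i)=\delta(b_i)=0,\qquad \bar z_j\,\delta(z_j)+(1-\bar z_j)\,\delta(1-z_j)=0\qquad\mbox{for all }i,j,
\end{equation}
vanishes on all $z_j$ and $1-z_j$.
\end{defn}

\begin{lem}\label{lem:rigid}
The point $P$ has a rigid presentation.
\end{lem}
\begin{proof}
Start with any presentation $z_1,\ldots,z_r$. By the primitive element theorem, there is $\theta\in k^\times$ such
that all $z_j$ are polynomials in $\theta,a_i,b_i$ with rational coefficients. Let
$$
\epsilon:\ZZ[\Theta,X_1,Y_1,\ldots,X_n,Y_n]\to A
$$
be the homomorphism sending the variables to $\theta,a_1,b_1,\ldots,a_n,b_n$. For a polynomial $f$, denote by
$f'\in k$ the residue of $\epsilon(\partial f/\partial\Theta)$. We call $f$ \emph{admissible}, if $\epsilon(f)$ is a
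unit. By a signed monomial we mean a monomial with coefficient $\pm1$. All signed monomials are admissible.

Write $z_j=\epsilon(f_j)/d$, where $d$ is a positive integer. Let $\mu\in\ZZ[\Theta]$ be a minimal polynomial of
$\theta$. The polynomials
$$
d,\qquad f_j,\qquad d-f_j,\qquad 1+\mu
$$
are admissible. We include them in a finite sequence $\mathcal E$ of admissible polynomials, each term of which is
either a signed monomial or the sum of two earlier terms. To reach a given admissible $f$, write it as a sum
$m_1+\ldots+m_t$ of signed monomials. Choose a positive integer $c$ such that all $c+m_1+\ldots+m_i$ are admissible.
Then list the integers $\pm1,\ldots,\pm c$, the $m_i$, these partial sums, and finally $f=(c+f)+(-c)$.

For each term $f=g+h$ of $\mathcal E$ obtained as a sum, adjoin to the presentation the element
$z=\epsilon(g)/\epsilon(f)$. It lies in $A^\flat$, since $1-z=\epsilon(h)/\epsilon(f)$. We claim that the
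new presentation is rigid.

Let $\delta$ satisfy~\eqref{eq:delta} for the new presentation. Set $\Delta(a)=\bar a\,\delta(a)$ for $a\in A^\times$.
Then $\Delta(ab)=\bar a\Delta(b)+\bar b\Delta(a)$ and $\Delta(-a)=-\Delta(a)$. If $a$, $b$, $a+b$ are units and
$z=a/(a+b)$, then
$$
\bar z\,\delta(z)+(1-\bar z)\,\delta(1-z)=\frac{\Delta(a)+\Delta(b)-\Delta(a+b)}{\bar a+\bar b}.
$$
Hence $\Delta(\epsilon f)=\Delta(\epsilon g)+\Delta(\epsilon h)$ for each sum $f=g+h$ in $\mathcal E$. It follows that
$$
\Delta(\epsilon f)=f'\cdot\Delta(\theta)\qquad\mbox{for all }f\in\mathcal E .
$$
Indeed, for signed monomials this is the Leibniz rule together with $\Delta(a_i)=\Delta(b_i)=0$, and the other
terms are handled by induction. Take $f=1+\mu$. Then $\epsilon f=1$, while $f'\neq0$ because $\theta$ is a simple root of
$\mu$. So $\Delta(\theta)=0$, and $\delta$ vanishes on $\epsilon(\mathcal E)$. For every element $z$ of the new
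presentation, both $z$ and $1-z$ are quotients of elements of $\epsilon(\mathcal E)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:artin}]
Take a rigid presentation, and use the notation of \S\ref{ssec:setting}. Let $Q\in W(k)$ be the reduction of
$\widetilde P$. The tangent space at $Q$ to the fibre of $W_k\to(T_n)_k$ is
$$
F=\bigl\{\xi\in V_k:\ \xi(x_i)=\xi(y_i)=0,\quad \bar z_j\,\xi(u_j)+(1-\bar z_j)\,\xi(w_j)=0\ \mbox{ for all }i,j\bigr\}.
$$
It is a sum of $r$ lines, one in each of the symplectic planes with coordinates $u_j,w_j$. Hence $F$ is isotropic,
and $F^\perp$ is the tangent space to $W_k$ at $Q$.

An element of $(V_{\widetilde P})_k$ is a linear map $M\to k$ that vanishes on $\ker(\ev_{\widetilde P})$. So it is induced
by a homomorphism $\delta:A^\times\to k$. Rigidity therefore implies that $(V_{\widetilde P})_k\cap F=0$. By
Lemma~\ref{lem:transv}, we can choose a Lagrangian subspace $N\supseteq V_{\widetilde P}$ with $N_k\cap F=0$.
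Taking orthogonal complements, we get $N_k+F^\perp=V_k$. Thus $H(N,\widetilde P)_k$ and $W_k$ meet transversally
at $Q$, and $Y_k$ is smooth of dimension $n$ at $Q$. The differential of $\pi$ at $Q$ is injective, since its kernel is
$N_k\cap F$.

Let $Z$ be the closure of the image of the component of $Y_k$ through $Q$. It has dimension $n$, and it is a
$K_2$-Lagrangian by Lemma~\ref{lem:glue} and (K2). The map $\pi$ identifies the completion of $Y_k$ at $Q$ with a
smooth formal branch of $Z$. Since $\widetilde P\in Y(A)$, the point $P$ factors through this branch.
\end{proof}

\section{Proof of the main theorems}

\subsection{Level sets of $\omega$}

\begin{proof}[Proof of Theorem~\ref{th:equi}]
The upper bound is Lemma~\ref{lem:upper}. Let $Z_0$ be an $\alpha$-subvariety, let $\Omega$ be an algebraic closure
of $k(Z_0)$, and let $\eta\in T_n(\Omega)$ be the generic point. The element $-\alpha$ also has length $l$, so there is
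$Q\in T_l(k)$ with $\omega(Q)=-\alpha$. Apply Theorem~\ref{th:overZ} to the point $(\eta,Q)\in T_{n+l}(\Omega)$.
The scheme $\cZ_k$ has pure dimension $n+l$ and contains $Z_0\times\{Q\}$. Its intersection with
$(T_n)_k\times\{Q\}$ is cut out in it by $2l$ equations. Hence $Z_0\times\{Q\}$ lies in a component $Z\times\{Q\}$ of this
intersection with $\dim Z\ge n-l$. By property (b), $Z$ is an $\alpha$-subvariety, and so $\dim Z=n-l$.

The last claim of the theorem follows, because $K_2(\Qb)=0$ by (K1) and (K3).
\end{proof}

\subsection{Approximation theorem}

\begin{proof}[Proof of Theorem~\ref{th:jets}]
Let $\mathcal O\cong\Qb[[t_1,\ldots,t_n]]$ be the ring of functions on $\Lambda$, with maximal ideal $\mathfrak m$.
On $\Lambda$ we can write $x_i=a_i\exp f_i$ and $y_i=b_i\exp g_i$, where $a_i,b_i\in\Qb^\times$ and $f_i,g_i\in\mathfrak m$.
The form $\sum f_i\,dg_i$ is closed, because $\Lambda$ is Lagrangian. By the formal Poincar\'e lemma, it is exact.

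Set $A=\mathcal O/\mathfrak m^{m+1}$. By (K4), $\omega$ vanishes in $\KK(A)$. By Theorem~\ref{th:artin}, the scheme $\Spec A$ is
contained in a smooth formal branch of a $K_2$-Lagrangian, and hence in the $m$-th infinitesimal neighbourhood of
$P$ on this branch. These two finite schemes have the same length, so they coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The first claim follows from Theorem~\ref{th:equi} and Lemma~\ref{lem:spec}. If $a$ and $b$ are algebraic, then by
Theorem~\ref{th:jets} every algebraic tangent direction at $(a,b)$ is realized by a branch of a $K_2$-Lagrangian
curve. So infinitely many such curves pass through this point.

Conversely, apply Theorem~\ref{th:overZ} to the generic point of a $K_2$-Lagrangian curve over $\CC$. We see that the
curve is a component of $\cZ_\CC$, and hence is defined over $\Qb$. Two distinct irreducible curves defined over $\Qb$
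meet in algebraic points only.
\end{proof}

\subsection{Curves on log Calabi--Yau surfaces}

We use the notation of \S\ref{ssec:toric}. For $e\in\ZZ^2$ we denote by $t\mapsto t^e$ the corresponding cocharacter.

\begin{proof}[Proof of Theorem~\ref{th:logCY}]
(i) A point outside $\Gm^2$ lies on a copy of $\Aff^1$ or $\PP^1$, which is a constant cycle curve. So let
$P\in\Gm^2(\Qb)$. Since $U$ has no non-constant units, we may assume that $e_1$ and $e_2$ are linearly independent.
Choose $O\in\Gm^2(\Qb)$ with $\psi_1(O)=c_1$ and $\psi_2(O)=c_2$. Consider the finite surjective morphism
$$
\nu:\Gm^2\to\Gm^2\subseteq U,\qquad \nu(x,y)=O\cdot x^{e_1}y^{e_2}.
$$
The map $x\mapsto\nu(x,1)$ extends to a morphism $\Aff^1\to\overline X$, which meets the boundary transversally at $p_1$
for $x=0$. The first blow-up at $p_1$ separates this curve from the strict transform of the boundary. Hence the map
extends to a morphism $\Aff^1\to U$. The same holds for $y\mapsto\nu(1,y)$. Therefore
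$[\nu(a,1)]=[O]=[\nu(1,b)]$ in $h_0(U_\CC)$ for all $a,b\in\CC^\times$. By (H1), we conclude that
\begin{equation}\label{eq:h0}
[\nu(a,b)]=[O]\qquad\mbox{whenever }\{a,b\}=0\mbox{ in }K_2(\CC).
\end{equation}

By Theorem~\ref{th:equi}, there is a $K_2$-Lagrangian curve $C$ over $\Qb$ passing through a point of $\nu^{-1}(P)$.
By Lemma~\ref{lem:spec} and~\eqref{eq:h0}, all complex points of the curve $\nu(C)$ have class $[O]$. Let $C'$ be the
closure of $\nu(C)$ in $U$. Applying (H2) to the normalization of $C'$, we see that the class of any complex point
of $C'$ is a multiple of $[O]$. It has degree $1$, so it equals $[O]$. Thus $C'$ is a constant cycle curve through $P$.

(ii) Choose two distinct primes $p$ and $q$, together with extensions $v_p$ and $v_q$ of the corresponding valuations to
$\Qb$, such that all $c_j$ are units for both. Choose linearly independent $e',e''\in\ZZ^2$, neither of which is
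proportional to any $e_j$. The points
$$
P=\zeta\cdot p^{e'}q^{e''},\qquad \zeta\mbox{ a torsion point of }\Gm^2,
$$
are Zariski dense in $U$. We have $v_p(P)=e'$ and $v_q(P)=e''$. We show that no $\Aff^1$-curve passes through such a point.

Suppose that $\phi:\Aff^1\to U$ is non-constant and $\phi(0)=P$. If $\phi$ is given over $\CC$, we specialize its
coefficients and so assume that it is defined over $\Qb$. Let $\gamma\in\Aff^1(\Qb)$ be a point with $e(\gamma)\neq0$.
Then $\phi(\gamma)$ lies over some $p_j$. Hence $e(\gamma)=me_j$ for some $m\ge1$, and $\tau(\gamma)=c_j^{\pm m}$.
So Lemma~\ref{lem:trop} applies to both $v_p$ and $v_q$. Since $e'$ and $e''$ are not proportional to any $e_j$, both of
them are positive multiples of $e(\infty)$. This contradicts their linear independence.
\end{proof}

\subsection{Lifting theorem}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
Let $Z$ be a $K_2$-Lagrangian over $\Fb_p$. Apply Theorem~\ref{th:overZ} to its generic point. By (a) and (c), $Z$ is a
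component of $\cZ_{\Fb_p}$. By (b) and (c), the components of $\cZ_{\Qb}$ are $K_2$-Lagrangians.

Now let $n=1$. By (K3), every irreducible curve in $(T_1)_{\Fb_p}$ is a $K_2$-Lagrangian. If $f$ is irreducible, apply the
first part to a geometric component of the curve $f=0$. The scheme $\cZ$ is a prime divisor, flat over $\ZZ$, in the
spectrum of the factorial ring $\ZZ[x^{\pm1},y^{\pm1}]$. So it is defined by a primitive polynomial $g$, and $f$ divides
the reduction of $g$. For general $f$, multiply the polynomials obtained for its irreducible factors.
\end{proof}

\end{document}
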